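\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=30mm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\renewcommand\thepart{\Roman{part}}
\def\part#1{\bigskip\refstepcounter{part}%
  {\centering\large\textbf{Part \thepart}. #1\par}\medskip}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Pos}{\operatorname{Pos}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\git}{/\!\!/}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

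\title[Variation of Gieseker moduli spaces]{Variation of Gieseker Moduli Spaces
via Determinants and Difference Operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Greb, Ross and Toma that Gieseker moduli
spaces on a surface, or on a threefold for polarisations separated by a single
wall of the first kind, are joined by Thaddeus-flips through moduli spaces of
sheaves. The proof applies to any two polarisations on a threefold, and to any
two general polarisations in higher dimension. Gieseker's determinant map takes
the place of quiver representations, and an elementary induction takes the place
of the explicit construction of twists.
\end{abstract}
\maketitle

\section*{Introduction}

The moduli space $\cM_L$ of Gieseker-semistable sheaves of a given topological
type depends on the polarisation $L$. One would like to pass from $\cM_{L'}$ to
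$\cM_{L''}$ by finitely many steps
\begin{equation}\label{eq:flip}\tag{$\ast$}
 \cM_{\sigma_-}\longrightarrow \cM_{\sigma_0}\longleftarrow \cM_{\sigma_+}
\end{equation}
in which all three terms are moduli spaces of sheaves. Each step should be a
\emph{Thaddeus-flip}: the three spaces should be quotients of one scheme in the
sense of Geometric Invariant Theory (GIT), and the arrows should come from
inclusions of semistable loci \cite{DH,Tha}.

Two things stand in the way. In dimension at least three a wall in the ample cone
may have no rational point \cite{Sch}. Moreover, semistability is not a closed
condition on the parameter, because a family of polynomials such as $tm+1$ can
change sign for $m\gg0$, as $t$ varies, without passing through the zero
polynomial.

\subsection*{Twisted multi-Gieseker-stability}

Greb, Ross and Toma \cite{GRT15,GRT16} meet both difficulties by replacing the
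Hilbert polynomial with a weighted sum
\[
 \sum\nolimits_j\sigma_j\,\chi(E\otimes L_j^m\otimes B_j),
\]
where the $L_j$ are ample line bundles and the $B_j$ are arbitrary ones. We write
$\cM_\sigma$ for the resulting moduli space, and prove the following.

\begin{theorem*}[Thaddeus-flips through moduli spaces of sheaves,
Theorem~\ref{thm:main}]
Let $L',L''$ be ample line bundles on a smooth projective variety $X$, and fix a
topological type of torsion-free sheaves. Suppose that $\dim X\le3$, or that $L'$
and $L''$ are general. Then $\cM_{L'}$ and $\cM_{L''}$ are joined by finitely
many Thaddeus-flips \eqref{eq:flip}, all of whose terms are projective moduli
spaces $\cM_\sigma$ for bounded stability parameters $\sigma$.
\end{theorem*}

This contains \cite[Theorems 6.1 and 7.1]{GRT15}, which treat surfaces, and
threefolds with $L',L''$ separated by a single wall of the first kind. The proof
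has two independent parts.

\subsection*{Determinants}

Call a polygonal path of weights \emph{admissible} if, along it, the polynomial
comparing a subsheaf with the ambient sheaf can change sign only by passing
through zero. In Part~I we show that all the moduli spaces along such a path are
quotients of one projective scheme. We use Gieseker's determinant map, for which
the Hilbert--Mumford inequalities are \emph{linear} in the weights. It is
therefore enough to compare GIT-stability with stability of sheaves at the
finitely many vertices of the path.

\subsection*{Elimination}

In Part~II we construct admissible paths. Twisting by $L_j$ shifts the variable
$m$, so we allow the weights to be difference operators. Two polynomials of
opposite signs can be cancelled against each other by such an operator, and this
operator reverses the sign of no other polynomial. Thus the sign changes between
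two parameters can be removed one at a time. At the end, multiplication by a
single operator turns all the operator weights into twists with positive real
weights.

\subsection*{Comparison with earlier work}

The surface case is due to Matsuki and Wentworth \cite{MW}, who introduced
twisted stability for this purpose; see also \cite{EG}. Schmitt \cite{Sch}
obtained flips across rational walls in any dimension. The master space of
\cite{GRT19} relates any two Gieseker moduli spaces by flips, but it identifies
the intermediate spaces only along the ``uniform'' segments of \cite{GRT15}, and
the construction of these beyond dimension three is left open there.

The proof in \cite{GRT15} starts from a twisted form of the quiver construction
of \cite{ACK,GRT16}, whose GIT inequalities are not linear in the weights. It
controls them by a comparison theorem along uniform segments, and reaches such
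segments on threefolds through three nested segments and explicit Riemann--Roch
computations. We use none of this, and we construct the spaces $\cM_\sigma$
directly. Besides standard GIT, the main proof quotes four results, on
boundedness, on the number of sections and on limits of slope semistable sheaves.
They are stated in Section~\ref{sec:quoted}. Section~\ref{sec:uniform}, which is
not needed for the theorem above, recovers the variation theorem for uniform
segments \cite[Theorem 2.6]{GRT15}. We do not prove the conjecture of
\cite{GRT15} on the existence of uniform segments, and we make no claim about
special polarisations in dimension at least four.

Several ideas are borrowed. The determinant map and its weight computation are
due to Gieseker \cite{Gie} and Maruyama \cite{Mar}. The use of one space of
sections for each polarisation comes from \cite{GRT16}, and elementary
modifications come from Langton \cite{Lan}. The induction in
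Lemma~\ref{lem:elim} is modelled on the elimination axiom for oriented matroids
\cite{OM}. Lemma~\ref{lem:ends} adapts the convexity argument of
\cite[\S11]{GRT16} and the perturbation argument of
\cite[Proposition 4.3]{GRT15}.

\part{A Master Space}

\section{Twisted multi-Gieseker-stability}

Throughout, $X$ is a smooth projective variety of dimension $d\ge2$ over an
algebraically closed field of characteristic zero, and sheaves are coherent. We
fix a topological type $\tau$ of rank $r>0$, in the sense of
\cite[Definition 1.4]{GRT16}. The type of a sheaf depends only on its class in
$K(X)$, is locally constant in flat families, and determines its numerical Chern
character. The \emph{sign} of a polynomial in $m$ is the sign ($+$, $0$ or $-$)
of its values for $m\gg0$. Two polynomials have \emph{opposite signs} if one is
positive and the other negative.

\subsection{Stability parameters}

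A \emph{stability parameter} $\sigma$ is a finite list of pairs $(L_j,B_j)$ of
line bundles, with $L_j$ ample, together with real weights $\sigma_j>0$. It is
\emph{untwisted} if all the $B_j$ are trivial. Let
$P_j(m)=\chi(E\otimes L_j^m\otimes B_j)$ for $E$ of type $\tau$. For any sheaf
$F$ put
\[
 \delta_j(F)=\chi(F\otimes L_j^m\otimes B_j)-\frac{\rk F}{r}P_j(m),
 \qquad \delta^\sigma(F)=\sum\nolimits_j\sigma_j\delta_j(F).
\]
These polynomials have degree less than $d$, are additive in exact sequences, and
are positive if $F$ is a non-zero torsion sheaf. A torsion-free sheaf $E$ of type
$\tau$ is \emph{$\sigma$-semistable} if $\delta^\sigma(F)\le0$ for all
$F\subset E$. It suffices to test saturated subsheaves, among which we count $0$
and $E$. We call $\sigma$ \emph{bounded} if these $E$ form a bounded family. The
moduli space $\cM_\sigma$ is the scheme corepresenting the functor of flat
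families of such sheaves, so it depends only on which sheaves are semistable. The
single pair $(L,\cO_X)$ gives Gieseker-semistability, and we then write
$\delta^L$ and $\cM_L$.

The coefficient of $m^{d-1}/(d-1)!$ in $\delta^\sigma(F)$ is
$\xi(F)\cdot\gamma_\sigma$, where
\[
 \xi(F)=c_1(F)-\frac{\rk F}{r}c_1(\tau),\qquad
 \gamma_\sigma=\sum\nolimits_j\sigma_jL_j^{d-1}\in N_1(X)_\R .
\]
A torsion-free $E$ of type $\tau$ is \emph{slope semistable} for a curve class
$\gamma$ if $\xi(F)\cdot\gamma\le0$ for all $F\subset E$. Thus a
$\sigma$-semistable sheaf is slope semistable for $\gamma_\sigma$.

\subsection{Quoted results}\label{sec:quoted}

\begin{enumerate}
\item[(Q1)] \emph{Grothendieck's Lemma} \cite[Lemma 1.7.9]{HL}. Let $L$ be ample
and $C\in\R$. As $E$ runs through a bounded family of torsion-free sheaves of
type $\tau$, the saturated $F\subset E$ with $\xi(F)\cdot L^{d-1}\ge-C$ form a
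bounded family.

\item[(Q2)] \emph{The Le Potier--Simpson estimate} \cite[Corollary 3.3.8]{HL}.
Let $L$ be very ample and $F\ne0$ torsion-free. Write
$\chi(F\otimes L^m)=e\bigl(\frac{m^d}{d!}+\hat\mu(F)\frac{m^{d-1}}{(d-1)!}
+\cdots\bigr)$, and let $\hat\mu_{\max}(F)$ be the largest value of $\hat\mu$ on
a non-zero subsheaf. With $[x]_+=\max(x,0)$ and a constant $c$ depending only on
$e$ and $d$,
\[
 d!\,h^0(F\otimes L^n)\le
 (e-1)[n+c+\hat\mu_{\max}(F)]_+^d+[n+c+\hat\mu(F)]_+^d .
\]

\item[(Q3)] \emph{Boundedness.} The map $\omega\mapsto\omega^{d-1}$ is a
homeomorphism from the real ample cone onto an open cone
$\Pos(X)\subset N_1(X)_\R$ \cite[Proposition 6.5]{GT}. The sheaves of type $\tau$
that are slope semistable for some class in a given compact subset of $\Pos(X)$
form a bounded family \cite[Theorem 6.8]{GRT16}.

\item[(Q4)] \emph{Langton's theorem} \cite{Lan}, for curve classes
\cite[\S4.2]{MPT}. Let $\gamma$ be an interior point of the cone dual to the
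pseudoeffective divisors, and let $R$ be the local ring of a closed point on a
smooth curve. An $R$-flat sheaf on $X_R$ whose generic fibre is slope semistable
for $\gamma$ has a subsheaf with the same generic fibre whose special fibre is
slope semistable for $\gamma$.
\end{enumerate}
The convex cone in (Q4) contains the open set $\Pos(X)$, so (Q4) applies to every
$\gamma_\sigma$. Note also that $\delta^\sigma(F)\ge0$ implies
$\xi(F)\cdot L_j^{d-1}\ge0$ for some $j$, so (Q1) applies to saturated subsheaves
with $\delta^\sigma(F)\ge0$.

\subsection{Admissible paths}

By a \emph{test family} $\cB$ we mean the set of torsion-free sheaves of type
$\tau$ that are $p$-regular with respect to some fixed very ample line bundle,
for a fixed $p$. It is bounded, and belonging to it is an open condition. Every
bounded set of torsion-free sheaves of type $\tau$ lies in a test family.

\begin{definition}
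Let $(\sigma(t))_{t\in[0,1]}$ be a polygonal path of positive weights on a fixed
list $(L_j,B_j)$. It is \emph{admissible} for $\cB$ if, for each edge
$[\sigma,\sigma']$ and each saturated $F\subset E\in\cB$, the polynomials
$\delta^\sigma(F)$ and $\delta^{\sigma'}(F)$ are proportional whenever they have
opposite signs.
\end{definition}

Replacing all the $L_j$ by their $c$-th powers substitutes $cm$ for $m$. This
affects neither semistability nor admissibility.

\section{Variation along an admissible path}

\begin{theorem}[Master space]\label{thm:master}
Let $(\sigma(t))_{t\in[0,1]}$ be admissible for a test family $\cB$ that contains
every sheaf of type $\tau$ which is slope semistable for some
$\gamma_{\sigma(t)}$. Then there are a projective scheme $Z$, an action of a
reductive group $G$ on $Z$, and ample linearisations $\cL_t$ such that
\[
 Z^{ss}(\cL_t)\git G=\cM_{\sigma(t)}\qquad\text{for all }t\in[0,1].
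\]
Moreover, there are critical values $0=t_0<\dots<t_s=1$ such that $Z^{ss}(\cL_t)$
is constant for $t\in(t_i,t_{i+1})$ and is contained in the semistable loci at
$t_i$ and $t_{i+1}$. Hence $\cM_{\sigma(0)}$ and $\cM_{\sigma(1)}$ are joined by
Thaddeus-flips through the spaces $\cM_{\sigma(t)}$.
\end{theorem}

There is one flip over each $\cM_{\sigma(t_i)}$; in the first and the last, one
arrow is the identity. For the proof we may assume that the $L_j$ are very ample.
In this section $\sigma$ denotes any point of the path.

\subsection{Counting sections}

For an integer $n$ put $A_j=L_j^n\otimes B_j$ and
\[
 \theta^\sigma(F)=\sum\nolimits_j\sigma_j
 \Bigl(h^0(F\otimes A_j)-\frac{\rk F}{r}P_j(n)\Bigr).
\]

\begin{lemma}\label{lem:sign}
For $n\gg0$, the number $\theta^\sigma(F)$ has the sign of the polynomial
$\delta^\sigma(F)$, for all $\sigma$ on the path and all saturated
$F\subset E\in\cB$.
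\end{lemma}

\begin{proof}
Let $F\neq0$, and apply (Q2) to $F\otimes B_j$ and $L_j$. Here $e=\rk(F)L_j^d$
takes finitely many values, $\hat\mu_{\max}(F\otimes B_j)$ is bounded above
because $\cB$ is bounded, and
$\hat\mu(F\otimes B_j)=\hat\mu(E\otimes B_j)+\xi(F)\cdot L_j^{d-1}/e$. So there
is $C_1>0$ with the following property: for every $C_2>0$ there is $C>0$ such
that $\xi(F)\cdot L_j^{d-1}<-C$ implies
\[
 h^0(F\otimes A_j)\le\frac{(e-1)(n+C_1)^d+(n-C_2)^d}{d!}\qquad(n\ge C_2).
\]
The right hand side has the same leading term as $\frac{\rk F}{r}P_j(n)$. Fix
$C_2$ so large that its next coefficient is the smaller of the two, for all $j$
and all ranks. Then for $n\gg0$, if $\xi(F)\cdot L_j^{d-1}<-C$ for every $j$,
both $\theta^\sigma(F)$ and $\delta^\sigma(F)$ are negative.

The remaining $F$ form a bounded family by (Q1). For $n\gg0$ they satisfy
$\theta^\sigma(F)=\delta^\sigma(F)(n)$, and at each vertex of the path this
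number has the sign of $\delta^\sigma(F)$. Let $f,g$ be the polynomials at the
ends of an edge. Either $f$ and $g$ are both $\ge0$, or both $\le0$, or they are
proportional. In each case $(1-t)f(n)+tg(n)$ has the sign of $(1-t)f+tg$ for all
$t\in[0,1]$.
\end{proof}

\subsection{The determinant map}

Take $n$ as in Lemma~\ref{lem:sign}, and so large that each $E\otimes A_j$ with
$E\in\cB$ is globally generated and has no higher cohomology. Choose vector
spaces $V_j$ of dimension $P_j(n)$, and set
\[
 \cV=\bigoplus\nolimits_jV_j\otimes A_j^{-1},\qquad
 G=\prod\nolimits_jGL(V_j).
\]
Let $Q$ be the open subscheme of the Quot scheme of $\cV$ consisting of the
quotients $q\colon\cV\to E$ such that $E\in\cB$ and every map
$V_j\to H^0(E\otimes A_j)$ is bijective. It parametrises sheaves in $\cB$
together with a basis of each $H^0(E\otimes A_j)$. Its schematic closure
$\overline Q$ is a projective $G$-scheme.

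Let $0\to\mathcal K\to\cV\to\cE\to0$ be the universal sequence on
$X\times\overline Q$. Since $X$ is smooth, the line bundle $\det\cE$ is defined.
The fibres of the flat family $\mathcal K$ are torsion-free, so $\mathcal K$ is
locally free outside a closed set of codimension at least two in every fibre. Off
this set, the exterior product
$\bigwedge^r\cV\otimes\det\mathcal K\to\det\cV$ gives a homomorphism
\begin{equation}\label{eq:det}
 \textstyle\bigwedge^r\cV\longrightarrow\det\cE .
\end{equation}
It extends uniquely to $X\times\overline Q$, which has depth at least two along
the closed set. Over a point $q\in\overline Q$ it equals $\bigwedge^rq$ at the
generic point of $X$. It is therefore non-zero, and it determines $\ker q$
generically.

The line bundles of numerical class $c_1(\tau)$ form a projective subscheme $J$
of the Picard scheme. Let $\mathcal P$ be a Poincar\'e bundle on $X\times J$. By
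Serre vanishing we may assume $n$ so large that
$\mathcal W=\mathrm{pr}_{J*}\mathcal Hom(\bigwedge^r\cV,\mathcal P)$ is locally
free and commutes with base change. Let $\mathbb P$ be the bundle of lines in
$\mathcal W$. After twisting $\mathcal P$ by a line bundle from $J$, the
$G$-linearised bundle $\cO_{\mathbb P}(1)$ is ample. Now \eqref{eq:det} defines
an equivariant morphism $\phi\colon\overline Q\to\mathbb P$, and we define $Z$ by
its Stein factorisation
\[
 \overline Q\xrightarrow{\ \psi\ }Z\longrightarrow\mathbb P .
\]
A torsion-free quotient of $\cV$ is determined by its generic fibre, so $\phi$
and $\psi$ are injective on $Q$.

For rational $\sigma$ put $c_j=r\sigma_j/\sum_i\sigma_iP_i(n)$. Let $\cL_\sigma$
be the pull-back to $Z$ of the ample fractional linearisation
$\cO_{\mathbb P}(1)\otimes\bigotimes_j(\det V_j)^{-c_j}$. The scalars act
trivially on it, since $\sum_jc_j\dim V_j=r$.

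\subsection{Comparison of semistability}

Let $q\colon\cV\to E$ be a point of $\overline Q$. For a tuple $V'=(V'_j)$ of
subspaces $V'_j\subset V_j$, let $\rho(V')$ be the rank of the image of
$\bigoplus_jV'_j\otimes A_j^{-1}$ in $E$.

\begin{lemma}\label{lem:HM}
The point $\psi(q)$ is $\cL_\sigma$-semistable if and only if
\begin{equation}\label{eq:HM}
 \sum\nolimits_j\sigma_j\Bigl(\dim V'_j-\frac{\rho(V')}{r}P_j(n)\Bigr)\le0
 \qquad\text{for all }V'.
\end{equation}
\end{lemma}

\begin{proof}
As $Z\to\mathbb P$ is finite, we may apply the Hilbert--Mumford criterion
\cite[Theorem 2.1]{MFK} to $\phi(q)$. A one-parameter subgroup of $G$ is a
$\mathbb Z$-grading of each $V_j$; choose homogeneous bases. The components of
$\phi(q)$ are indexed by the sets of $r$ basis vectors, and a component is
non-zero exactly when these vectors generate $E$ generically. The criterion asks
that, for every grading, the least total weight of such a set be at most the
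weight of $\bigotimes_j(\det V_j)^{c_j}$.

Let $V^{\le w}$ be the tuple of subspaces spanned by the vectors of weight at
most $w$. Choosing generators greedily, in order of increasing weight, shows that
the least total weight is $\sum_ww\bigl(\rho(V^{\le w})-\rho(V^{\le w-1})\bigr)$.
After summation by parts the criterion reads
\[
 \sum\nolimits_w\Bigl(\sum\nolimits_jc_j\dim V_j^{\le w}-\rho(V^{\le w})\Bigr)\le0 .
\]
Each summand is a positive multiple of the left hand side of \eqref{eq:HM} for
$V'=V^{\le w}$. Conversely, every $V'$ arises from a grading with weights $0$ and
$1$, for which only the summand $w=0$ can be non-zero.
\end{proof}

Only finitely many linear forms in $\sigma$ can occur in \eqref{eq:HM}, and they
have rational coefficients. For irrational $\sigma$ we may thus define
$\cL_\sigma$ using positive rational weights that give all these forms the same
signs as $\sigma$ does. Lemma~\ref{lem:HM} then holds for every $\sigma$.

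\begin{proposition}\label{prop:compare}
A point $q\colon\cV\to E$ of $\overline Q$ satisfies \eqref{eq:HM} if and only if
$q\in Q$ and $E$ is $\sigma$-semistable.
\end{proposition}

\begin{proof}
\emph{Step 1: points of $Q$.} Let $q\in Q$. Given $V'$, let $F$ be the saturation
of the subsheaf it generates. Then the left hand side of \eqref{eq:HM} is at most
$\theta^\sigma(F)$. Given a saturated $F$, put $V_j'=H^0(F\otimes A_j)$. Then the
left hand side is at least $\theta^\sigma(F)$. Hence \eqref{eq:HM} says that
$\theta^\sigma(F)\le0$ for all saturated $F$. By Lemma~\ref{lem:sign} this is
$\sigma$-semistability.

\emph{Step 2: the boundary.} Let $q\in\overline Q$ satisfy \eqref{eq:HM}; we show
that $q\in Q$. Condition \eqref{eq:HM} is open by Lemma~\ref{lem:HM}. So there is
a morphism from a smooth pointed curve $(Y,0)$ to $(\overline Q,q)$ that sends
$Y\setminus\{0\}$ to points of $Q$ satisfying \eqref{eq:HM}. Let $R=\cO_{Y,0}$,
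with uniformiser $\pi$, and write $\cE$ for the induced family on $X_R$. Its
special fibre is $E$, and its generic fibre is slope semistable for
$\gamma_\sigma$ by Step 1.

Consider the coherent sheaves $\cE'$ with $\cE\subset\cE'\subset\cE[\pi^{-1}]$
whose special fibre $E'$ is slope semistable for $\gamma_\sigma$. They exist:
multiply the subsheaf given by (Q4) by a negative power of $\pi$. Choose one for
which $\cE'/\cE$ has least length at the generic point of the special fibre. The
sheaves $E'$ and $E$ have the same class in $K(X)$, so $E'\in\cB$.

Let $f\colon E\to E'$ be the induced map, let $F\subset E'$ be the saturation of
its image, and put $V'_j=\ker\bigl(V_j\to H^0(E'\otimes A_j)\bigr)$. Then $V'$
generates a subsheaf of $\ker f$, so $\rho(V')\le r-\rk F$. Also $V_j/V_j'$
embeds in $H^0(F\otimes A_j)$. Hence \eqref{eq:HM} gives
\[
 \theta^\sigma(F)\ \ge\ \sum\nolimits_j\sigma_j
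 \Bigl(\frac{r-\rk F}{r}P_j(n)-\dim V'_j\Bigr)\ \ge\ 0 .
\]
By Lemma~\ref{lem:sign} we have $\delta^\sigma(F)\ge0$. As $E'$ is slope
semistable, each of $F$ and $E'/F$ is therefore zero or slope semistable with the
slope of $E'$. The sheaf $\cE''=\ker(\cE'\to E'/F)$ contains $\cE$, and its
special fibre is an extension
\begin{equation}\label{eq:mod}
 0\to E'/F\to E''\to F\to0,
\end{equation}
so it is again slope semistable. Passing from $\cE'$ to $\cE''$ lowers the length
by $\rk(E'/F)$. By minimality, $F=E'$.

Thus $\rho(V')=0$, and \eqref{eq:HM} forces $V'=0$ because all weights are
positive. The maps $V_j\to H^0(E'\otimes A_j)$ are then bijective, by dimension.
Since $E'\otimes A_j$ is globally generated, $f$ is surjective. It is an
isomorphism because $E$ and $E'$ have the same Hilbert polynomial. So $q\in Q$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:master}}

Let $Q^\sigma\subset Q$ be the locus of $\sigma$-semistable sheaves. By
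Lemma~\ref{lem:HM} and Proposition~\ref{prop:compare},
$Q^\sigma=\psi^{-1}(Z^{ss}(\cL_\sigma))$. So $Q^\sigma\to Z^{ss}(\cL_\sigma)$ is
proper and injective, hence finite, and it is an isomorphism because
$\psi_*\cO_{\overline Q}=\cO_Z$. Therefore the projective scheme
$Z^{ss}(\cL_\sigma)\git G$ is a categorical quotient of $Q^\sigma$. Any family of
$\sigma$-semistable sheaves is locally pulled back from $Q^\sigma$, by a choice
of bases that is unique up to $G$. Hence this quotient corepresents the moduli
functor, as in \cite[Lemma 4.3.1]{HL}, and equals $\cM_\sigma$.

Put $\cL_t=\cL_{\sigma(t)}$. As critical values take the vertices of the path and
the isolated zeros, on its edges, of the finitely many linear forms in
\eqref{eq:HM}. Between consecutive critical values these forms have constant
sign, and the inequalities \eqref{eq:HM} persist in the limit. \qed

\part{Construction of Admissible Paths}

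\section{Elimination}

\begin{proposition}[Existence of admissible paths]\label{prop:path}
Let $\sigma^0,\dots,\sigma^s$ be untwisted stability parameters with rational
weights on one list of ample line bundles $H_j$. Let $\Gamma$ be the polygonal
path with vertices $\gamma_{\sigma^0},\dots,\gamma_{\sigma^s}$, and let $\cB$ be
a test family. Then there is a path $\sigma(t)$, admissible for $\cB$ and with
rational vertices, such that
\begin{enumerate}
\item $\sigma(0)$ and $\sigma(1)$ have the same semistable sheaves as $\sigma^0$
and $\sigma^s$, respectively, and
\item every $\gamma_{\sigma(t)}$ is a positive multiple of a point of $\Gamma$.
\end{enumerate}
\end{proposition}

Let $T$ be the shift $(Tf)(m)=f(m+1)$, and let $D=T-1$. The ring
$\Lambda=\Q[D]/(D^d)$ acts on polynomials of degree less than $d$. Write $\bar b$
for the constant term of $b\in\Lambda$ as a polynomial in $D$, and call $b$
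\emph{positive} if $\bar b>0$. A positive operator preserves the sign of every
polynomial. The operator $D$ kills constants; on other polynomials it lowers the
degree by one and preserves the sign.

An \emph{operator weight} is a tuple $a=(a_j)$ of positive elements of $\Lambda$.
With $\delta_j=\delta^{H_j}$ we put
\[
 \delta^a(F)=\sum\nolimits_ja_j\delta_j(F),\qquad
 \gamma_a=\sum\nolimits_j\bar a_jH_j^{d-1}.
\]
Each $\sigma^i$ is an operator weight. Let $S(a,a')$ be the set of tuples
$(\delta_j(F))_j$, for saturated $F\subset E\in\cB$, such that $\delta^a(F)$ and
$\delta^{a'}(F)$ have opposite signs. Such an $F$ has
$\xi(F)\cdot H_j^{d-1}\ge0$ for some $j$, so $S(a,a')$ is finite by (Q1).

\begin{lemma}[Removing sign changes]\label{lem:elim}
Any two operator weights $a,a'$ are joined by a sequence $a=a^0,a^1,\dots,a^l=a'$
of operator weights such that every $S(a^i,a^{i+1})$ is empty and every
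$\gamma_{a^i}$ lies in the convex cone spanned by $\gamma_a$ and $\gamma_{a'}$.
\end{lemma}

\begin{proof}
We use induction on the size of $S(a,a')$. If it is empty there is nothing to
prove. Otherwise let $F$ give one of its elements, and put $f=\delta^a(F)$ and
$g=\delta^{a'}(F)$. By symmetry we may assume $e=\deg f-\deg g\ge0$. The
polynomials $D^ef,D^{e+1}f,\dots$ span all polynomials of degree at most
$\deg g$, and $D^ef$ has the same degree and sign as $-g$. Hence $-g=bD^ef$ for
some positive $b\in\Lambda$. Put
\[
 a''=a'+bD^ea,\qquad\text{so that}\qquad
 \delta^{a''}=\delta^{a'}+bD^e\delta^a .
\]
The constant term of $bD^e$ is non-negative. So $a''$ is an operator weight, and
$\gamma_{a''}$ lies in the required cone.

If $\delta^a(F')$ and $\delta^{a'}(F')$ are both $\ge0$, or both $\le0$, then the
same inequality holds for $\delta^{a''}(F')$. Thus $S(a,a'')$ and $S(a'',a')$ are
subsets of $S(a,a')$. They are proper subsets because $\delta^{a''}(F)=0$, and
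the induction hypothesis applies to both.
\end{proof}

\begin{lemma}[From operators to twists]\label{lem:twist}
Let $b\in\Lambda$ be positive. For every integer $N\gg0$ there are rational
numbers $c_i>0$ such that
\[
 (1+T^N+\dots+T^{(d-1)N})\,b=\sum\nolimits_{i=0}^{d-1}c_iT^{iN}.
\]
\end{lemma}

\begin{proof}
The substitution $T\mapsto T^N$ is an automorphism $\alpha_N$ of $\Lambda$. Its
inverse sends $T$ to $\sum_{i<d}\binom{1/N}{i}D^i$, which tends to $1$ as
$N\to\infty$. Hence $\alpha_N^{-1}(b)$ tends to $\bar b$. The coordinates $c_i$
of $(1+T+\dots+T^{d-1})\,\alpha_N^{-1}(b)$ in the basis $1,T,\dots,T^{d-1}$
therefore all tend to $\bar b>0$. Now apply $\alpha_N$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:path}]
Apply Lemma~\ref{lem:elim} to each pair $\sigma^i,\sigma^{i+1}$ and concatenate
the sequences. Choose one $N$ for which Lemma~\ref{lem:twist} applies to all
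components of all the operator weights that occur, and put
$u=\sum_{i<d}T^{iN}$. For each such weight $a$ write
$ua_j=\sum_i\sigma_{ji}T^{iN}$ with $\sigma_{ji}>0$.

The polynomial $T^{iN}\delta_j(F)$ is the one attached to the pair
$(H_j,H_j^{iN})$. So the $\sigma_{ji}$ define a stability parameter $\sigma$ on
the list of all these pairs, and
\[
 \delta^\sigma=u\,\delta^a,\qquad\gamma_\sigma=d\,\gamma_a .
\]
As $u$ is positive, $\delta^\sigma(F)$ and $\delta^a(F)$ always have the same
sign. Join the successive parameters $\sigma$ by straight edges. No opposite
signs occur at the two ends of an edge, so the path is admissible. Properties (1)
and (2) follow from the two displayed equations.
\end{proof}

\section{The Mumford--Thaddeus principle through moduli spaces of sheaves}

For a real ample class $H$, define $\delta^H(F)$ by Riemann--Roch:
\begin{equation}\label{eq:RR}
 \delta^H(F)=\sum_{i<d}\frac{m^i}{i!}\int_XH^i
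 \Bigl(\mathrm{ch}(F)-\frac{\rk F}{r}\mathrm{ch}(\tau)\Bigr)\mathrm{Todd}(X).
\end{equation}
We may then use rational ample classes in untwisted stability parameters, since a
common multiple makes them integral. The next definition restates
\cite[Definition 4.1]{GRT15}; it is needed only for $d\ge4$.

\begin{definition}\label{def:general}
An ample class $L$ is \emph{general} if it has a relatively compact open
neighbourhood $K$ in the ample cone with the following property. Let $E$ be of
type $\tau$ and slope semistable for $\omega^{d-1}$, and let $F\subset E$ be
saturated with $\xi(F)\cdot(\omega')^{d-1}\ge0$, where $\omega,\omega'\in K$.
Then each coefficient of $\delta^H(F)$, as a function of $H$, either vanishes
identically or is non-zero at $H=L$.
\end{definition}

\begin{theorem}[Thaddeus-flips through moduli spaces of sheaves]\label{thm:main}
Let $L',L''$ be ample. Suppose that $d\le3$, or that $L'$ and $L''$ are general.
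Then $\cM_{L'}$ and $\cM_{L''}$ are joined by finitely many Thaddeus-flips
through spaces $\cM_\sigma$ with $\sigma$ bounded and rational. All these spaces
are GIT quotients of one projective scheme.
\end{theorem}

It only remains to describe $L'$ and $L''$ by positive weights on a common list.

\begin{lemma}\label{lem:ends}
Let $L$ be ample, and suppose that $d\le3$ or that $L$ is general. There is a
finite set of rational ample classes such that every finite list $(H_j)$ of
rational ample classes containing it carries positive rational weights $\sigma$
with the same semistable sheaves as $L$, and with $\gamma_\sigma$ as close to
$L^{d-1}$ as we wish.
\end{lemma}

\begin{proof}
Let $d=3$, and put $v(H)=(H,H^2)\in N^1(X)_\R\oplus N_1(X)_\R$. The differential
of $(H,H')\mapsto v(H)+v(H')$ at $(L,2L)$ is
\[
 (x,y)\mapsto\bigl(x+y,\ 2L\cdot(x+2y)\bigr).
\]
It is bijective, because multiplication by $L$ is an isomorphism
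$N^1(X)_\R\to N_1(X)_\R$ by the Hodge index theorem. So $w=(3L,5L^2)$ is an
interior point of the convex cone spanned by the $v(H)$ with $H$ ample. It is
then interior to the cone spanned by finitely many of them, and we may perturb
these finitely many $H$ to be rational. For any list $(H_j)$ containing them,
$w-\varepsilon\sum_jv(H_j)$ still lies in that cone when $\varepsilon>0$ is small
and rational. Hence there are positive rational $\sigma_j$ with
\[
 \sum\nolimits_j\sigma_jH_j=3L,\qquad\sum\nolimits_j\sigma_jH_j^2=5L^2 .
\]
By \eqref{eq:RR}, each coefficient of $\delta^\sigma(F)$ is a positive multiple
of the corresponding coefficient of $\delta^L(F)$, so the two polynomials have
the same sign. After rescaling $\sigma$ we have $\gamma_\sigma=L^2$. For $d=2$
argue in the same way with $v(H)=H$ and $w=L$, using that the ample cone is open.

Now let $L$ be general, and let $(H_j)$ be any list containing $L$. Give $L$ the
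weight $1$ and the other classes a small rational weight $\varepsilon>0$. By
(Q3), $\gamma_\sigma=\omega^{d-1}$ for some $\omega\in K$. Suppose that $E$ is
semistable for one of $L$ and $\sigma$, and that a saturated $F\subset E$
violates semistability for the other. Then $(E,F)$ is a pair as in
Definition~\ref{def:general}, and $\xi(F)\cdot H_j^{d-1}\ge0$ for some $j$. By
(Q3) and (Q1), the sheaves $F$ with these two properties form a bounded family,
independent of $\varepsilon$. By generality, for small $\varepsilon$ each
coefficient of $\delta^\sigma(F)$ has the sign of the corresponding coefficient
of $\delta^L(F)$, throughout this family. This contradicts the choice of $F$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The set $\Pos(X)$ is open and connected, and the powers of rational ample classes
are dense in it. So there are rational ample classes $L'=M_0,M_1,\dots,M_s=L''$
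such that the polygonal path with vertices $M_i^{d-1}$ lies in $\Pos(X)$. Choose
a list $(H_j)$ that contains the $M_i$ and to which Lemma~\ref{lem:ends} applies
for both $L'$ and $L''$. Let $\sigma^0$ and $\sigma^s$ be given by that lemma.
For $0<i<s$ let $\sigma^i$ give weight $1$ to $M_i$ and a small positive rational
weight to the other classes. We can make each $\gamma_{\sigma^i}$ so close to
$M_i^{d-1}$ that the polygonal path $\Gamma$ through the $\gamma_{\sigma^i}$ lies
in $\Pos(X)$. Multiplying all the $H_j$ by one integer, which only rescales
$\Gamma$, we may assume that they are line bundles.

By (Q3) some test family $\cB$ contains every sheaf of type $\tau$ that is slope
semistable for a class in $\Gamma$. Proposition~\ref{prop:path} gives a path
$\sigma(t)$, admissible for $\cB$, with $\cM_{\sigma(0)}=\cM_{L'}$ and
$\cM_{\sigma(1)}=\cM_{L''}$. By part (2) of that proposition every $\sigma(t)$ is
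bounded and Theorem~\ref{thm:master} applies. The vertices of the path and the
forms in \eqref{eq:HM} are rational, so all parameters in the flips can be taken
rational.
\end{proof}

\section{Uniform stability segments}\label{sec:uniform}

We finish by recovering \cite[Theorem 2.6]{GRT15}. A \emph{bounded uniform
stability segment} in the sense of that paper is, in particular, a segment
$(\sigma(t))_{t\in[0,1]}$ of non-negative real weights with two properties: only
the constant term of $\delta^{\sigma(t)}(F)$ depends on $t$ when $F$ is
torsion-free, and the sheaves of type $\tau$ that are $\sigma(t)$-semistable for
some $t$ form a bounded family.

\begin{theorem}[Variation along uniform segments]\label{thm:uniform}
For a bounded uniform stability segment and $0<t'<t''<1$, the conclusions of
Theorem~\ref{thm:master} hold on $[t',t'']$.
\end{theorem}

Here the slope semistable sheaves are not assumed to be bounded, so we need
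Langton's theorem for $\sigma$-semistability itself. We deduce it from (Q4) by
his method; compare \cite[Theorem 2.B.1]{HL}.

\begin{lemma}\label{lem:langton}
Let $(Y,0)$ be a smooth pointed curve, and let $\cE$ be a flat family of type
$\tau$ over $Y$ whose fibres over $Y\setminus\{0\}$ are $\sigma$-semistable. Then
$\cE$ has a subsheaf that agrees with it over $Y\setminus\{0\}$ and has
$\sigma$-semistable fibre over $0$.
\end{lemma}

\begin{proof}
Suppose not, and write $\delta=\delta^\sigma$. Let $R=\cO_{Y,0}$, with
uniformiser $\pi$. By (Q4) we may start from a subsheaf $\cE_0$ whose fibre $E_0$
over $0$ is slope semistable for $\gamma_\sigma$. Given $\cE_i$ with fibre $E_i$,
use (Q1) to choose a saturated $F_i\subset E_i$ with $\delta(F_i)$ maximal, and
of maximal rank subject to this. Then $\delta(F_i)>0$, and every non-zero
subsheaf of $G_i=E_i/F_i$ has $\delta<0$. Put $\cE_{i+1}=\ker(\cE_i\to G_i)$. As
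in \eqref{eq:mod} there is an exact sequence
\[
 0\to G_i\to E_{i+1}\to F_i\to0 .
\]
It shows that $\delta(F_{i+1})\le\delta(F_i)$, with equality only if
$F_{i+1}\to F_i$ is injective.

By induction it also shows that all the $E_i$ are slope semistable, with the same
Jordan--H\"older factors for slope stability up to isomorphism in codimension
one. So $\hat\mu_{\max}(E_i)$, taken with respect to a fixed polarisation, is
bounded above. Torsion-free sheaves with fixed Hilbert polynomial and
$\hat\mu_{\max}$ bounded above form a bounded family \cite[Theorem 3.3.7]{HL}.
By (Q1), $\delta(F_i)$ therefore takes only finitely many values.

Hence $\delta(F_i)$, and then $\rk F_i$, is constant for large $i$. The cokernel
of the injection $F_{i+1}\to F_i$ is then a torsion sheaf with $\delta=0$, so it
vanishes. Thus $E_{i+1}=G_i\oplus F_{i+1}$, and the map $G_i\to G_{i+1}$ induced
by $\pi$ is an isomorphism. Fix a large $i$. The sheaf $\cE_i/\cE_{i+l}$ is
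filtered with quotients $G_i,\dots,G_{i+l-1}$, each mapped isomorphically to the
next by $\pi$. It is therefore flat over $R/\pi^l$, for every $l$. So $\pi$ is
not nilpotent in the local ring at $[G_i]$ of the relative Quot scheme of $\cE_i$
over $Y$, and some component through $[G_i]$ dominates $Y$. A general fibre of
$\cE$ then has a quotient with $\delta=\delta(G_i)<0$, contradicting its
semistability.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:uniform}]
Discard the weights that vanish identically; the others are positive on
$[t',t'']$. Choose a test family $\cB$ containing all the $\sigma(t)$-semistable
sheaves. Two polynomials that have opposite signs and differ by a constant are
both constant, so the segment is admissible.

In the proof of Theorem~\ref{thm:master}, the assumption that $\cB$ contains the
slope semistable sheaves was used only in Step 2 of
Proposition~\ref{prop:compare}, to ensure that $E'\in\cB$. In that step, minimise
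instead over the $\cE'$ whose special fibre is $\sigma$-semistable. These exist
by Lemma~\ref{lem:langton}, and again $E'\in\cB$. The inequality
$\delta^\sigma(F)\ge0$ now forces $\delta^\sigma(F)=0$. So all subsheaves of $F$
and of $E'/F$ have $\delta^\sigma\le0$, and the extension \eqref{eq:mod} is
$\sigma$-semistable. The rest of the proof is unchanged.
\end{proof}

\end{document}
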